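\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\newtheorem*{standing}{Standing assumption}

\numberwithin{equation}{section}

\newcommand{\pure}[1]{\mathcal{P}_{#1}}
\newcommand{\sides}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy of pure mixing graph maps]{A short proof of the entropy bound for pure mixing graph maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B40; Secondary: 37E25}


\begin{abstract}
Hara\'nczyk, Kwietniak and Oprocha proved that a topologically mixing,
non-exact self-map of a topological graph $G$ has entropy greater than
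$\log 3/\Lambda(G)$, where $\Lambda(G)$ is the largest disconnecting number
of a subgraph of $G$. We give a short and elementary proof of this theorem.
It follows the images of a single open set and finds a horseshoe in $G$
itself. No structure theorem and no extension of the map is needed.
\end{abstract}

\maketitle

\section{Introduction}

In dimension one, recurrence properties of a map often force its topological
entropy to be large. The model result, due to Blokh \cite{Blokh82}, is the
bound $\log\sqrt2$ for transitive maps of the interval; for trees see
\cite{ABLM,Baldwin}. On a graph containing a circle even mixing maps can have
arbitrarily small entropy \cite{ARR}. A positive bound reappears if the map is
\emph{pure mixing}, that is, mixing but not exact. This was found for the
interval and the circle in \cite{HK}, and it led Hara\'nczyk, Kwietniak and
Oprocha \cite{HKO} to the following question.

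\begin{problem}
How small can the entropy be in the class $\pure{G}$ of pure mixing maps of a
given topological graph $G$?
\end{problem}

Their main result \cite[Theorem~7.3 and Corollary~7.4]{HKO} is the estimate
\[
h(f)>\frac{\log 3}{\Lambda(G)}\qquad\text{for every } f\in\pure{G},
\]
where $\Lambda(G)$ is the largest disconnecting number of a subgraph of $G$.
Their argument shows more precisely that for some $1\le m<\Lambda(G)$ the map
$f^m$ has infinitely many fixed points and $h(f^m)>\log 3$. We prove this
precise form (Theorem~\ref{thm:main}) using only connectedness, compactness
and the basic properties of entropy. Some finiteness assumption on the space
is needed, since on the Gehman dendrite pure mixing maps take all positive
values of entropy \cite{KOT}.

The only earlier proof for arbitrary graphs that we know of is the original
one. It develops covering relations for free arcs and studies first the
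inaccessible points of $f$, then their inaccessible sides. It next cuts $G$
along these sides and lifts $f$ to the resulting graph. This is the structure
theorem \cite[Theorem~6.1]{HKO}, which refines work of Blokh (see
\cite{Blokh84,ARR}). A horseshoe is found for an iterate of the lift, its
entropy is estimated by a result of \cite{HK}, and the estimate is brought
back to $G$ through a finite-to-one semiconjugacy.

\subsection{What is simplified and what is borrowed}

We fix one open set $U$ witnessing that $f$ is not exact, and consider the
sets which lie in $f^n(U)$ for all large $n$. This family is closed under
subsets, finite unions and images, so plain inclusions replace covering
relations, and no uniform estimates are required. A single count of endpoints
shows at once that the inaccessible sides are finite in number and that there
are fewer than $\Lambda(G)$ of them. Thus no preliminary theory of
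inaccessible points is needed. Finally, a sequence tends to a given
inaccessible side exactly when its image tends to the next one. This is enough
to build the horseshoe inside $G$, so the cutting, the lift and the
semiconjugacy all disappear.

Several ideas are taken from earlier work. Inaccessible sides, the fact that
they are permuted, and their comparison with endpoints of a subgraph come from
\cite[Section~5]{HKO}. The device of three arcs in Lemma~\ref{lem:arc} is from
\cite[Lemma~4.2]{HKO}. The search for a $3$-horseshoe among fixed points is a
variant of the arguments in \cite[Proposition~4.2]{ABLM},
\cite[Theorem~7.2]{HKO} and \cite[Proposition~7]{KU}. Obtaining a strict
inequality from one extra branch of an iterate is an idea of \cite{HK}. None
of these results is assumed below. We do not reprove the structure theorem or
the examples of \cite{HKO}.

\section{Definitions and notation}

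\subsection{Graphs and sides}

A \emph{graph} is a continuum homeomorphic to a finite one-dimensional
simplicial complex. Each nondegenerate subcontinuum of a graph $G$ is again a
graph, called a \emph{subgraph} of $G$. Its \emph{endpoints} are its points of
valence one. The \emph{disconnecting number} of a graph is the least $n\ge1$
such that the removal of any $n$ points disconnects it \cite{Nadler}. The
maximum of these numbers over the subgraphs of $G$ is the integer
$\Lambda(G)$. A graph remains connected after the removal of any set of its
endpoints. Hence
\begin{equation}\label{eq:endpoints}
\text{every subgraph of $G$ has fewer than $\Lambda(G)$ endpoints.}
\end{equation}

An arc in $G$ is \emph{free} if it becomes an open subset of $G$ when its two
ends are removed. We identify a free arc with $[0,1]$ and use order and
interval notation on it.

\begin{lemma}\label{lem:connected}
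Let $x<y$ be points of a free arc. A connected set $C\subset G$ containing
neither $x$ nor $y$ is either contained in $(x,y)$ or disjoint from $(x,y)$.
\end{lemma}

\begin{proof}
The set $C\cap(x,y)=C\cap[x,y]$ is both open and closed in $C$.
\end{proof}

Each $p\in G$ has a neighborhood consisting of finitely many free arcs which
start at $p$ and are otherwise disjoint. The germs of these arcs at $p$ are
the \emph{sides} with \emph{base point} $p$.

\begin{convention}
A side $S$ is represented by a free arc $[0,1]$ in which $0$ is the base
point. The arcs $[0,t]$, $0<t\le 1$, are the \emph{rays} of $S$, and any ray
may serve as a new representative. We write $x_n\to S$ if, for every
$t\in(0,1)$, we have $x_n\in(0,t)$ for all large $n$.
\end{convention}

Finitely many distinct sides can be represented so that their open arcs
$(0,1)$ are pairwise disjoint. In particular, a sequence tends to at most one
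side. Since $G$ is compact and each point has finitely many sides,
\begin{equation}\label{eq:subsequence}
\text{a sequence with infinitely many values has a subsequence tending to a side.}
\end{equation}

\subsection{Mixing and entropy}

All maps are continuous. A map $f\colon G\to G$ is \emph{mixing} if for any
nonempty open sets $U,V$ the set $f^n(U)$ meets $V$ for all large $n$. It is
\emph{exact} if for every nonempty open $U$ there is $n$ with $f^n(U)=G$.
Directly from the definition, a mixing map is onto, its iterates are mixing,
and it maps no proper closed subset with nonempty interior into itself. Note
also that every arc in $G$ has nonempty interior.

We write $h(f)$ for the topological entropy. We use its definition by
separated sets and the formula $h(f^n)=nh(f)$; see \cite[Chapter~4]{ALM}. The
next lemma is the standard horseshoe estimate.

\begin{lemma}\label{lem:horseshoe}
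Let $g\colon G\to G$ be a map, and let $B_1,\dots,B_s$ be pairwise disjoint
compact subsets of a nonempty set $Y\subset G$ with $g(B_i)\supset Y$ for all
$i$. Then for each $n\ge1$ the $s^n$ sets
\[
B_w=B_{w_0}\cap g^{-1}(B_{w_1})\cap\dots\cap g^{-(n-1)}(B_{w_{n-1}}),
\qquad w\in\{1,\dots,s\}^n,
\]
are compact, pairwise disjoint, and satisfy $g^n(B_w)\supset Y$. Moreover,
$h(g)\ge\log s$.
\end{lemma}

\begin{proof}
Compactness and disjointness are clear. Any point of $Y$ can be pulled back
successively into $B_{w_{n-1}},\dots,B_{w_0}$, so $g^n(B_w)\supset Y$. Let
$d>0$ be smaller than the distance between any two of the sets $B_i$. Choosing
one point in each $B_w$ gives an $(n,d)$-separated set with $s^n$ elements.
\end{proof}

\section{Global behavior --- accessible sets}

\begin{standing}
In this section and the next, $f$ is a pure mixing map of a graph $G$, and $U$
is a fixed nonempty open set such that $f^n(U)\ne G$ for all $n\ge0$.
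\end{standing}

\begin{definition}
A set $A\subset G$ is \emph{accessible} if $A\subset f^n(U)$ for all large
$n$.
\end{definition}

Subsets, finite unions and $f$-images of accessible sets are accessible, while
$G$ is not accessible. We use these facts without further mention.

\begin{lemma}\label{lem:arc}
There is an accessible arc.
\end{lemma}

\begin{proof}
Take a free arc $[0,1]$ and three disjoint arcs $A_1,A_2,A_3\subset(0,1)$. Let
$L$ be any arc in $G$. For large $n$ the connected set $f^n(L)$ meets all four
components of $(0,1)\setminus(A_1\cup A_2\cup A_3)$. By
Lemma~\ref{lem:connected} it cannot then omit points from two different arcs
$A_i$. So it contains at least two of the three arcs.

Apply this to $L=A_1$ and $L=A_2$. For some $k$, each of $f^k(A_1)$ and
$f^k(A_2)$ contains two of the three arcs, so one of the arcs, say $I$, lies
in both. Now apply it to an arc $L\subset U$. For all large $n$ the set
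$f^n(U)$ contains $A_1$ or $A_2$, and therefore $f^{n+k}(U)\supset I$.
\end{proof}

\section{Local behavior --- inaccessible sides}

\begin{definition}
A side is \emph{inaccessible} if none of its rays is accessible. The set of
inaccessible sides is denoted by $\sides$.
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item\label{it:compact}
A compact set containing no base point of an inaccessible side is accessible.
\item\label{it:avoid}
If $S\in\sides$ is represented by $[0,1]$ and $C$ is an accessible continuum,
then $C\cap(0,\eta)=\emptyset$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:compact} Each point of the set has an accessible neighborhood,
namely a union of accessible rays, one for each of its sides. Finitely many of
these neighborhoods cover the set.

\eqref{it:avoid} The closed set $C$ contains no ray of $S$, so
$(0,1)\setminus C$ accumulates at $0$. If $(0,1)\cap C$ did too, there would
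be points $0<x<z<y<z'<1$ with $x,y\notin C$ and $z,z'\in C$. This contradicts
Lemma~\ref{lem:connected}.
\end{proof}

\begin{lemma}\label{lem:count}
We have $1\le\#\sides<\Lambda(G)$.
\end{lemma}

\begin{proof}
Since $G$ is not accessible, $\sides\ne\emptyset$ by
Lemma~\ref{lem:basic}\eqref{it:compact}. Take any $r$ distinct inaccessible
sides, represented so that their open arcs $(0,1)$ are disjoint, and let $I$
be an accessible arc. By mixing, for large $n$ the accessible continuum
$C=f^n(I)$ is nondegenerate and meets each of these $r$ open arcs. By
Lemma~\ref{lem:basic}\eqref{it:avoid}, $C$ has a least point in each of them,
and such a point is an endpoint of $C$. Hence $r<\Lambda(G)$ by
\eqref{eq:endpoints}.
\end{proof}

As $\sides$ is finite, we can represent each $S\in\sides$ by an arc $[0,1]$ so
short that $(0,1]$ contains no base point of an inaccessible side. We do so
from now on. By Lemma~\ref{lem:basic}\eqref{it:compact},
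\begin{equation}\label{eq:inner}
\text{every compact subset of $(0,1]$ is accessible.}
\end{equation}

\begin{lemma}\label{lem:permutation}
There is a permutation $\sigma$ of $\sides$ such that for every $S\in\sides$
and every sequence $(x_n)$ in $G$,
\[
x_n\to S\quad\Longleftrightarrow\quad f(x_n)\to\sigma(S).
\]
\end{lemma}

\begin{proof}
Call a side $S$ a \emph{predecessor} of $T\in\sides$ if there is a sequence
$y_n\to S$ with $f(y_n)\to T$. In that case $f$ maps the base point of $S$ to
that of $T$, and we claim that
\begin{description}
\item[$(\star)$] $S\in\sides$, and $f(x_n)\to T$ for every sequence
$x_n\to S$.
\end{description}
If $S$ had an accessible ray, its image would be an accessible continuum
containing almost all points $f(y_n)$, contrary to
Lemma~\ref{lem:basic}\eqref{it:avoid}. So $S\in\sides$. Now let $x_n\to S$.
For large $n$, let $L_n$ be the closed interval between $x_n$ and $y_n$ in the
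arc representing $S$. These intervals shrink to the base point of $S$, and
they are accessible by \eqref{eq:inner}. Fix a point $t\in(0,1)$ of the arc
representing $T$. For large $n$ the accessible continuum $f(L_n)$ omits $t$
and contains $f(y_n)\in(0,t)$. By Lemma~\ref{lem:basic}\eqref{it:avoid} it
also omits some $s$ with $0<s<f(y_n)$. Lemma~\ref{lem:connected} gives
$f(L_n)\subset(s,t)$, so $f(x_n)\in(0,t)$. This proves $(\star)$.

Every $T\in\sides$ has a predecessor: take preimages of distinct points
tending to $T$ and use \eqref{eq:subsequence}. By $(\star)$, predecessors
belong to $\sides$, and distinct elements of $\sides$ have no common
predecessor. Since $\sides$ is finite, there is a permutation $\sigma$ of
$\sides$ such that each $S\in\sides$ is the only predecessor of $\sigma(S)$.

The implication from left to right is now $(\star)$. Conversely, let
$f(x_n)\to\sigma(S)$. Each subsequence of $(x_n)$ takes infinitely many
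values, so it has a further subsequence tending to a side. That side is a
predecessor of $\sigma(S)$, hence equals $S$. Therefore $x_n\to S$.
\end{proof}

\section{Fixed points and entropy of pure mixing graph maps}

\begin{theorem}[Hara\'nczyk, Kwietniak, Oprocha]\label{thm:main}
For every pure mixing map $f$ of a graph $G$ there is an integer
$1\le m<\Lambda(G)$ such that
\begin{enumerate}
\item $f^m$ has infinitely many fixed points,
\item $h(f^m)>\log 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $S\in\sides$, represented by $[0,1]$, and let $m$ be its period under
$\sigma$. Then $1\le m<\Lambda(G)$ by Lemma~\ref{lem:count}. Put $g=f^m$. By
Lemma~\ref{lem:permutation}, $x_n\to S$ if and only if $g(x_n)\to S$. Hence
$g(0)=0$, and we can choose first $\delta\in(0,1)$ and then
$\eps\in(0,\delta)$ so that
\[
g\bigl((0,\delta]\bigr)\subset(0,1)
\qquad\text{and}\qquad
g^{-1}\bigl((0,\eps)\bigr)\subset(0,\delta).
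\]
In particular, on $[0,\delta]$ we may treat $g$ as a continuous real function,
positive except at $0$. For $0<t<\eps$ the mixing map $g$ sends neither
$[0,t]$ nor $G\setminus(0,t)$ into itself. By the two inclusions above, this
means that
\begin{equation}\label{eq:updown}
\max_{[0,t]}g>t
\qquad\text{and}\qquad
\min_{[t,\delta]}g<t
\qquad\text{for all }0<t<\eps.
\end{equation}

\smallskip\noindent\textbf{(1):}
Let $c\in(0,\eps)$. Choose $t\in(0,c)$ with $t<\min_{[c,\delta]}g$, and let
$y$ be a point at which $g|_{[t,\delta]}$ attains its minimum. By
\eqref{eq:updown} we have $g(y)<t\le y<c$, and also $g(x)>x$ for some
$x\in(0,t]$. Thus $g$ has a fixed point in $(0,c)$. As $c$ was arbitrary, the
fixed points of $g$ in $(0,\eps)$ accumulate at $0$.

\smallskip\noindent\textbf{(2):}
Now take $c\in(0,\eps)$ to be a fixed point, with $t$ and $y$ as above. Let
$b$ be the least fixed point in $[y,c]$, so that $g(x)\le x$ on $[y,b]$. By
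\eqref{eq:updown} there is $u\in(0,b]$ with $g(u)>b$, and necessarily $u<y$.
Let $a$ be the greatest fixed point in $(0,u]$, so that $g(x)\ge x$ on
$[a,u]$. By \eqref{eq:updown} there is $v\in[a,\delta]$ with $g(v)<a$, and
necessarily $v>u$. If $v>y$, then $g(y)\le g(v)$, and we replace $v$ by $y$.
We have obtained
\[
0<a<u<v<b,\qquad g(v)<a=g(a),\qquad g(u)>b=g(b).
\]
Put $Y=[a,b]$ and
\[
B_1=[a,u]\cap g^{-1}(Y),\qquad
B_2=[u,v]\cap g^{-1}(Y),\qquad
B_3=[v,b]\cap g^{-1}(Y).
\]
These compact sets are disjoint because $g(u),g(v)\notin Y$, and $g(B_i)=Y$ by
the intermediate value theorem. Lemma~\ref{lem:horseshoe} gives
$h(g)\ge\log3$.

To make the inequality strict, take an arc $L\subset Y$ around $u$ so short
that $g(L)\cap Y=\emptyset$. It is disjoint from the sets $B_i$, and
accessible by \eqref{eq:inner}. By mixing, for some $n\ge1$ the accessible
continuum $g^n(L)$ contains a point $z\in(0,a)$ and a point of $(b,1)$. By
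Lemma~\ref{lem:basic}\eqref{it:avoid} it omits a point of $(0,z)$, so by
Lemma~\ref{lem:connected} it omits no point of $Y$. Thus $L$ and the $3^n$
sets $B_w$ of Lemma~\ref{lem:horseshoe} are pairwise disjoint compact subsets
of $Y$ whose images under $g^n$ contain $Y$. The same lemma, applied to $g^n$,
yields $nh(g)\ge\log(3^n+1)>n\log 3$.
\end{proof}

Since $h(f)=h(f^m)/m$ and $m\le\Lambda(G)-1$, we arrive at the estimate
stated in the introduction.

\begin{corollary}\label{cor:main}
Every pure mixing map $f$ of a graph $G$ satisfies
\[
h(f)>\frac{\log3}{\Lambda(G)-1}>\frac{\log 3}{\Lambda(G)}.
\]
In particular, $\inf\{h(f):f\in\pure{G}\}\ge\log3/(\Lambda(G)-1)$.
\end{corollary}

\begin{remark}
The denominator $\Lambda(G)-1$ cannot be lowered in general. A star with
$n\ge2$ endpoints has $\Lambda=n+1$, and by \cite[Lemma~9.1]{HKO} it carries
pure mixing maps with entropy arbitrarily close to $(\log 3)/n$.
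\end{remark}

\end{document}
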